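\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Plancherel decomposition of $GL_n\times GL_n\bs GL_{2n}$]{A short proof of the Plancherel decomposition of $GL_n\times GL_n\bs GL_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$. Under suitable hypotheses, Sakellaridis and Venkatesh attach a dual group $\check G_X$ to a homogeneous spherical variety $X$ over $F$. They predict that the spectrum of $L^2(X)$ is indexed by the tempered parameters with values in $\check G_X$ \cite[Conjecture 16.2.2]{SV}. For $X=GL_n\times GL_n\bs GL_{2n}$ this group is $Sp_{2n}(\C)$, the dual of the split group $SO(2n+1)$.

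Write $\sim$ for equality of Langlands parameters. The local Langlands correspondence \cite{HT,Hen,Art} gives a transfer map
\[
T:\Temp(SO(2n+1))/{\sim}\ \longrightarrow\ \Temp(GL_{2n}(F)).
\]
Its source carries the spectral measure $d\sigma$, recalled in Section \ref{measures}. Duhamel \cite{Duh} confirmed the prediction in this case.

\begin{theorem}\label{thm:linear}
As unitary representations of $GL_{2n}(F)$,
\[
L^2\big(GL_n(F)\times GL_n(F)\bs GL_{2n}(F)\big)\simeq\int^\oplus_{\Temp(SO(2n+1))/\sim}T(\sigma)\,d\sigma .
\]
\end{theorem}

Let $S$ be the Shalika group, which consists of the matrices $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}g&0\\0&g\end{smallmatrix}\right)$ with $Y\in M_n(F)$ and $g\in GL_n(F)$. Fix a nontrivial character $\psi$ of $F$, and let $\theta$ be the character $\psi(\tr Y)$ of $S$. The other form of Duhamel's main result is the following.

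\begin{theorem}\label{thm:shalika}
As unitary representations of $GL_{2n}(F)$,
\[
L^2(S\bs GL_{2n}(F),\theta)\simeq\int^\oplus_{\Temp(SO(2n+1))/\sim}T(\sigma)\,d\sigma .
\]
\end{theorem}

We give a shorter proof of both theorems, for all $n$ and all $F$.

The outline comes from the work of Beuzart-Plessis on $GL_n(F)\bs GL_n(E)$ \cite{BP}, which Duhamel adapted to the Shalika model. One unfolds the period to Whittaker functions, expands these by the Plancherel formula of $GL_{2n}$, and lets the variable of a zeta integral tend to a pole. In the limit the Plancherel measure concentrates on the image of $T$. The simplifications are as follows.

\begin{enumerate}
\item In \cite{Duh}, and again in \cite[Appendix A]{BP2}, the limit is reduced to the long residue computation of \cite[\S3.3]{BP}. Here the singular part of the exterior square $L$-factor is read as the character of a polynomial ring under the centralizer of the parameter. The limit then follows from a count of equivariant polynomial maps (Lemma \ref{lem:compact}).
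\item We use no functional equation. The comparison of $\gamma$-factors in \cite[\S2]{Duh} therefore disappears, together with its globalization and its archimedean theory. Baire's theorem gives the control that we need in families (Lemma \ref{lem:family}).
\item We work on $GL_n\times GL_n\bs GL_{2n}$, with the Bump--Friedberg integral \cite{BF} in place of the Jacquet--Shalika integral \cite{JS}. Each step of the unfolding is then a single Fourier inversion, and one estimate justifies the exchanges of integrals.
\item We do not use the uniqueness of linear or Shalika periods, and we need not show beforehand that any linear form is invariant.
\end{enumerate}

Several ingredients are borrowed. The count in Lemma \ref{lem:compact} is a coordinate-free form of the identities of Cauchy and Littlewood \cite[I.4, I.5]{Mac}, which are familiar from unramified computations such as those of \cite{BF,JS}. Section \ref{inversion} is a local version of the unfolding in \cite{BF}, in the spirit of \cite[\S9.5]{SV}. The idea of obtaining positivity by separating the spectrum is taken from \cite[\S4.1]{BP}. The Fourier transform that relates the two theorems is the one used in \cite{Duh}.

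Section \ref{zeta} treats the zeta integrals, Section \ref{limit} the spectral limit, and Section \ref{inversion} the unfolding. The theorems are proved in Section \ref{plancherel}.

\subsection{Notation}\label{notation}

Let $\varpi$ be a uniformizer of $F$, with $|\varpi|=q^{-1}$. Put $G_r=GL_r(F)$, and embed $G_{r-1}$ in its upper left corner. We write $B_r=A_rN_r$ for the upper triangular Borel subgroup, $P_r=G_{r-1}U_r$ for the mirabolic subgroup, and $K_r$ for the standard maximal compact subgroup. As usual $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in N_r$.

Let $H_r\simeq G_{\lceil r/2\rceil}\times G_{\lfloor r/2\rfloor}$ be the group of $h\in G_r$ with $h_{ij}=0$ whenever $i-j$ is odd. For a subgroup $J\subset G_r$, put $J^+=J\cap H_r$. The character $\psi$ is trivial on $N_r^+$, and $N_r^+\bs P_r^+=N_{r-1}^+\bs H_{r-1}$. We give this space an $H_{r-1}$-invariant measure. The last row of $h\in H_r$ is viewed as a vector $eh\in F^{\lceil r/2\rceil}$. We drop the index $r$ when $r=2n$. Thus $H\bs G$ is the space of Theorem \ref{thm:linear}.

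For a function $f$ on $G$, put $f^\vee(g)=f(g^{-1})$ and $f^*=\overline{f^\vee}$. Representations are smooth, except in direct integrals, where they are completed. Scalar products are linear in the first variable. The central character of $\pi$ is $\omega_\pi$.

We regard tempered parameters as unitary representations of $W'_F=W_F\times SU(2)$. Let $\deg:W'_F\to\mathbb{Z}$ be the unramified homomorphism that sends a geometric Frobenius $\mathrm{Fr}$ to $1$. If $R$ is a unitary representation of $W_F'$ and $g$ is a unitary operator commuting with it, put $R[g](w)=R(w)g^{\deg w}$. We have
\[
L(s,R[g])=\prod_{j\ge0}\det\big(1-q^{-s-j/2}\,\mathrm{Fr}\,g\mid R_j\big)^{-1},
\qquad R_j=\Hom_{I_F\times SU(2)}(\Sym^j\C^2,R),
\]
where $I_F$ is the inertia group. Splitting off the vectors of $R_0$ fixed by $\mathrm{Fr}$ gives
\begin{equation}\label{eq:flat}
L(s,R[g])=\det\big(1-q^{-s}g\mid R^{W'_F}\big)^{-1}L^\flat(s,g),
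\end{equation}
where $L^\flat$ is smooth and nowhere zero for $s\ge0$ and $g$ near $1$.

Let $\pi\in\Temp(G)$ have parameter $\phi=\rho_1\oplus\dots\oplus\rho_m$ on $V=\C^{2n}$, with each $\rho_a$ irreducible. The centralizer of $\phi$ in the unitary group of $V$ is $C=\prod_\rho\mathrm{U}(m_\rho)$, where $m_\rho$ is the multiplicity of $\rho$. The scalars on the summands $\rho_a$ form a maximal torus $\bT$ of $C$. For $g\in C$, let $\pi_g$ be the representation with parameter $\phi[g]$. Then $\omega_{\pi_g}(\varpi)=\omega_\pi(\varpi)\det g$, the determinant being taken on $V$.

The map $t\mapsto\pi_t$ identifies the connected component of $\pi$ with the quotient of $\bT$ by a finite group of affine transformations. In this group the stabilizer of $1$ is the Weyl group of $C$. Hence $g\mapsto\pi_g$ identifies the conjugacy classes near $1$ in $C$ with a neighbourhood of $\pi$. We call a function on $\Temp(G)$ \emph{smooth} (resp.\ \emph{polynomial}) if its pullback to each $\bT$ is smooth (resp.\ a Laurent polynomial). Smooth functions on $[0,1]\times\Temp(G)$ are defined in the same way. Smooth partitions of unity exist.

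\subsection{Measures}\label{measures}

Haar measures on $C$ and on its closed subgroups have mass $1$.

For $f\in C_c^\infty(G)$, put $f_\pi(g)=\tr(\pi(g)\pi(f^\vee))$. This is a polynomial function of $\pi$. It is supported on finitely many components, because only finitely many components contain representations with nonzero vectors fixed by a given compact open subgroup. Harish-Chandra's Plancherel formula \cite{Wal} reads
\begin{equation}\label{eq:HC}
f(g)=\int_{\Temp(G)}f_\pi(g)\,d\mu(\pi).
\end{equation}
By Shahidi \cite{Sha}, the restriction of $\mu$ to the component of $\pi$ is a positive multiple of the image of the measure
\[
\prod_{a\ne b}\frac{L(1,(\rho_a\otimes\tilde\rho_b)[t_a/t_b])}{L(0,(\rho_a\otimes\tilde\rho_b)[t_a/t_b])}\,dt
\]
on $\bT$. The factors indexed by $(a,b)$ and $(b,a)$ are complex conjugates. By \eqref{eq:flat} and Schur's lemma, this density is, near $t=1$, a smooth positive function times the product of the $1-t_a/t_b$ over the pairs $a\neq b$ with $\rho_a\simeq\rho_b$. That product is the density in Weyl's integration formula for $C$. Hence
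\begin{equation}\label{eq:weyl}
\text{near $\pi$, the measure $\mu$ is the image of $j(g)\,dg$ under $g\mapsto\pi_g$,}
\end{equation}
where $j$ is a positive class function near $1$ in $C$ whose restriction to $\bT$ is smooth.

The map $T$ is a bijection onto the set of $\pi\in\Temp(G)$ whose parameter is symplectic. Such a parameter has the form $\phi=\phi_0\oplus\bigoplus_{a=1}^l(\rho_a\oplus\tilde\rho_a)$. Here the $\rho_a$ are irreducible, and $\phi_0$ is a sum of distinct irreducible symplectic representations. The parameter $\phi$ determines $\phi_0$, as the sum of its self-dual constituents of odd multiplicity, and so it also determines the pairs $\{\rho_a,\tilde\rho_a\}$. The \emph{family through $\phi$} is the map
\begin{equation}\label{eq:fam}
t\in\mathrm{U}(1)^l\longmapsto\phi_0\oplus\bigoplus_{a=1}^l\big(\rho_a[t_a]\oplus\tilde\rho_a[t_a^{-1}]\big).
\end{equation}
Up to reparametrization, it is also the family through each of its members.

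The families \eqref{eq:fam} are the parameters obtained by inducing the unitary unramified twists of a discrete series of a Levi subgroup of $SO(2n+1)$. The spectral measure $d\sigma$ is defined by pushing forward Haar measures along them. Only its class matters in a direct integral, and the class is described as follows: \emph{a Borel subset of $\Temp(G)$ is null for $T_*d\sigma$ if and only if its preimage in every family has Haar measure zero.}

\subsection{Results}

For $\pi\in\Temp(G)$, let $v\mapsto W_v$ be the Whittaker model, normalized as in Section \ref{whittaker}. For $v\in\pi$ and $f\in C_c^\infty(G)$, put
\[
\beta(v)=\int_{N^+\bs P^+}W_v(p)\,dp,\qquad \varphi_f(g)=\int_Hf(hg)\,dh .
\]
Theorems \ref{thm:linear} and \ref{thm:shalika} will be deduced from the following formula.

\begin{theorem}\label{thm:formula}
There is a positive Radon measure $\mu_X$ on $\Temp(G)$, equivalent to $T_*d\sigma$, such that for all $f\in C_c^\infty(G)$
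\[
\|\varphi_f\|^2_{L^2(H\bs G)}=\int_{\Temp(G)}\sum_v|\beta(\pi(\bar f)v)|^2\,d\mu_X(\pi).
\]
Here $v$ runs over an orthonormal basis of $\pi^{K_0}$, for any compact open subgroup $K_0$ under which $f$ is bi-invariant.
\end{theorem}

Duhamel also expresses the density of the analogous formula for the Shalika model as an adjoint $\gamma$-factor. Theorems \ref{thm:linear} and \ref{thm:shalika} do not require this refinement or his comparison of $\gamma$-factors, and we reprove neither.

No result of \cite{Duh} or \cite{BP} is used. Apart from standard harmonic analysis on $G$, the one substantial input is Matringe's computation of the Bump--Friedberg $L$-factor (Proposition \ref{prop:mat}). It concerns one representation at a time, and it takes the place of the local theory of the Jacquet--Shalika integral quoted in \cite{Duh}.

\section{Exterior square zeta integrals}\label{zeta}

\subsection{Preliminaries}\label{whittaker}

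Tempered representations of $G$ are generic, so the following result applies to them.

\begin{proposition}[Lapid--Mao {\cite[Proposition 2.3]{LM}}]\label{prop:LM}
For every compact open subgroup $K_0\subset G$ there is a compact open subgroup $N_0\subset N$ with the following property. For every irreducible generic unitary $\pi$ and all $v,v'\in\pi^{K_0}$, the integral
\[
\int_{N'}\langle\pi(u)v,v'\rangle\psi(u)^{-1}\,du
\]
has the same value for all compact open subgroups $N'\subset N$ containing $N_0$. As $K_0$ varies, these values define a nonzero sesquilinear form on $\pi$ that factors in each variable through the $(N,\psi)$-coinvariants.
\end{proposition}

Averaging over $N'$ against $\psi^{-1}$ is an orthogonal projection, so the form is positive semidefinite. By uniqueness of Whittaker functionals it equals $\Omega_\pi(v)\overline{\Omega_\pi(v')}$ for a nonzero Whittaker functional $\Omega_\pi$. We put $W_v(g)=\Omega_\pi(\pi(g)v)$.

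\begin{lemma}\label{lem:bound}
Let $K_0\subset K$ be a principal congruence subgroup. There is a function $\Theta\ge0$ on $N\bs G/K$ such that
\[
|W_v(g)|\le\Theta(g)\|v\|\qquad(\pi\in\Temp(G),\ v\in\pi^{K_0},\ g\in G),
\]
and such that, for all $\Phi\in C_c^\infty(F^n)$ and $s>0$,
\[
\int_{N^+\bs P^+}\Theta(p)\,dp<\infty,\qquad\int_{N^+\bs H}\Theta(h)\,|\Phi(eh)|\,|\det h|^s\,dh<\infty .
\]
On $A$, the function $\Theta$ is supported in a cone $A_c=\{a:|a_i/a_{i+1}|\le c\text{ for all }i<2n\}$.
\end{lemma}

\begin{proof}
Since $K_0$ is normal in $K$, it is enough to bound $W_v(a)$ for $a\in A$. Right invariance under $N\cap K_0$ forces $W_v(a)=0$ outside a cone $A_c$ that depends only on $K_0$.

Let $\bar B$ be the lower triangular Borel subgroup. Choose a principal congruence subgroup $K_1\subset K_0$ such that $\psi$ is trivial on $N\cap K_1$ and $a^{-1}(\bar B\cap K_1)a\subset K_0$ for all $a\in A_c$. Let $a\in A_c$, and let $v_1$ be the average of $\pi(a)v$ over $K_1$. As $K_1=(N\cap K_1)(\bar B\cap K_1)$, we have $W_v(a)=\Omega_\pi(v_1)$.

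Proposition \ref{prop:LM}, applied to $K_1$, gives $|\Omega_\pi(v_1)|\le c'\|v_1\|$ with $c'$ independent of $\pi$. The bound for tempered matrix coefficients \cite[Theorem 2]{CHH} gives
\[
\|v_1\|^2=\langle\pi(a)v,v_1\rangle\le[K:K_1]\,\Xi(a)\,\|v\|\,\|v_1\|,
\]
where $\Xi$ is Harish-Chandra's function. By \cite[Lemme II.1.1]{Wal} we may therefore take for $\Theta(a)$, on $A_c$, a constant multiple of $\delta_B(a)^{1/2}(1+\max_i|\log|a_i||)^d$ for some $d$.

For the two integrals, use the Iwasawa decompositions of $H_{2n-1}$ and $H$, and the identities
\[
\frac{\delta_B(a)^{1/2}}{\delta_{B_{2n-1}^+}(a)}=|\det a|^{1/2}\quad(a\in A_{2n-1}),\qquad
\frac{\delta_B(a)^{1/2}}{\delta_{B^+}(a)}=\prod_{i=1}^n\Big|\frac{a_{2i-1}}{a_{2i}}\Big|^{1/2}\quad(a\in A).
\]
The last product is bounded on $A_c$. Take as coordinates $z_i=a_i/a_{i+1}$ for $i<2n$ and, in the second integral, $z_{2n}=a_{2n}$. All of them are bounded on the support of the integrand, and $\det a=\prod z_i^i$. So both integrals converge.
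\end{proof}

Let $f\in C_c^\infty(G)$ be bi-invariant under $K_0$. For $g,h\in G$, put
\[
W_f(g,h)=\int_Nf(g^{-1}uh)\psi(u)^{-1}\,du,\qquad
W_{f,\pi}(g,h)=\sum_v\overline{W_v(g)}\,W_{\pi(f^\vee)v}(h),
\]
where $v$ runs over an orthonormal basis of $\pi^{K_0}$.

\begin{lemma}\label{lem:kernel}
The function $\pi\mapsto W_{f,\pi}(g,h)$ is polynomial, and it vanishes outside a compact set that depends only on $K_0$. Moreover
\[
W_f(g,h)=\int_{\Temp(G)}W_{f,\pi}(g,h)\,d\mu(\pi),\qquad|W_{f,\pi}(g,h)|\le\|f\|_{L^1}\Theta(g)\Theta(h).
\]
\end{lemma}

\begin{proof}
We have $f_\pi(g^{-1}uh)=\sum_v\langle\pi(uh)\pi(f^\vee)v,\pi(g)v\rangle$. By Proposition \ref{prop:LM},
\[
W_{f,\pi}(g,h)=\int_{N'}f_\pi(g^{-1}uh)\psi(u)^{-1}\,du
\]
for all large $N'$, independently of $\pi$. This is a fixed finite linear combination of values of $f_\pi$. The first assertion follows, and \eqref{eq:HC} gives the integral formula. Finally $W_{f,\pi}(g,\cdot)=W_{\pi(f^\vee)x}$ with $x=\sum_v\overline{W_v(g)}\,v$, and $\|x\|\le\Theta(g)$ by Lemma \ref{lem:bound}.
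\end{proof}

\subsection{Zeta integrals in families}

For a Whittaker function $W$ and $\Phi\in C_c^\infty(F^n)$, the Bump--Friedberg integral is
\[
Z(s,W,\Phi)=\int_{N^+\bs H}W(h)\,\Phi(eh)\,|\det h|^s\,dh .
\]
For tempered representations it converges when $\operatorname{Re}s>0$, by Lemma \ref{lem:bound}.

\begin{proposition}[Matringe {\cite[Proposition 4.11 and \S5]{Mat}}]\label{prop:mat}
Let $\pi$ be an irreducible generic representation of $G$. As $W$ runs over its Whittaker model and $\Phi$ over $C_c^\infty(F^n)$, the integrals $Z(s,W,\Phi)$ span the fractional ideal
\[
L(s+\tfrac12,\pi)\,L(2s,\pi,\Lambda^2)\,\C[q^{s},q^{-s}],
\]
where the $L$-factors are those of the Langlands parameter of $\pi$.
\end{proposition}

Our integral is denoted $\Psi(s,0,W,\Phi)$ in \cite{Mat2}. For tempered $\pi$, put
\[
Z^\circ(s,W,\Phi)=\frac{Z(s,W,\Phi)}{L(2s,\pi,\Lambda^2)},\qquad\lambda^\Phi_\pi(v)=Z^\circ(0,W_v,\Phi).
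\]
The factor $L(s+\frac12,\pi)$ has no zero or pole in $\operatorname{Re}s\ge0$. So $\lambda_\pi^\Phi$ is well defined, and
\begin{equation}\label{eq:nonzero}
\text{for each $\pi\in\Temp(G)$ there is $\Phi$ with }\lambda^\Phi_\pi\ne0 .
\end{equation}

\begin{lemma}\label{lem:family}
Fix $f$ and $\Phi$. There are finitely many elements $h_i\in H$ and smooth functions $c_i$ on $[0,1]\times\Temp(G)$ such that, for all $g\in G$,
\[
Z^\circ(s,W_{f,\pi}(g,\cdot),\Phi)=\sum_ic_i(s,\pi)\,W_{f,\pi}(g,h_i).
\]
\end{lemma}

\begin{proof}
Only finitely many components contribute, so we may work on one of them. Split the zeta integral according to the value $q^{-j}$ of $|\det h|$. In the coordinates $z_i$ used above, each piece is an integral over a compact set that depends only on $j$, $K_0$ and $\Phi$. This set is empty for $j$ less than some $j_0$. The inverse of $L(s+\frac12,\pi)L(2s,\pi,\Lambda^2)$ is a polynomial in $q^{-s}$ whose coefficients are polynomial in $\pi$. Therefore
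\[
\frac{Z(s,W_{f,\pi}(g,\cdot),\Phi)}{L(s+\frac12,\pi)L(2s,\pi,\Lambda^2)}=\sum_{j\ge j_0}b_j(\pi,g)\,q^{-js},
\]
where each $b_j(\pi,g)$ is a finite linear combination of values $W_{f,\pi}(g,h)$. The points $h\in H$ do not depend on $\pi$ or $g$, and the coefficients are polynomial in $\pi$ and independent of $g$. By Lemma \ref{lem:kernel}, $b_j(\cdot,g)$ is polynomial.

For fixed $\pi$, the functions $W_{f,\pi}(g,\cdot)$ lie in a finite-dimensional space. By Proposition \ref{prop:mat}, the closed sets
\[
\{t\in\bT: b_j(\pi_t,g)=0\text{ for all }j>d\text{ and all }g\},\qquad d\geq 0,
\]
thus cover $\bT$. By Baire's theorem one of them has an interior point. It is then all of $\bT$, since it is defined by Laurent polynomials. So the sum over $j$ is finite, uniformly in $\pi$ and $g$. It remains to multiply by the smooth function $L(s+\frac12,\pi)$.
\end{proof}

\section{Spectral limit}\label{limit}

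Fix $\pi\in\Temp(G)$, with $\phi$, $V$, $C$ and $\bT$ as in Section \ref{notation}. Put $E=(\Lambda^2V)^{W'_F}$. Its dual $E^*$ is the space of $\phi$-invariant alternating forms on $V$. By Schur's lemma, $E^*$ is the direct sum of
\begin{itemize}
\item the $m_\rho\times m_{\tilde\rho}$ matrices, for each pair $\{\rho,\tilde\rho\}$ with $\rho\not\simeq\tilde\rho$;
\item the symmetric matrices of size $m_\rho$, for each symplectic $\rho$;
\item the alternating matrices of size $m_\rho$, for each orthogonal $\rho$.
\end{itemize}
The complexification $C_\C=\prod GL_{m_\rho}(\C)$ acts by change of basis. So the forms of maximal rank make up a single dense orbit. Let $b$ be the point of this orbit given by the standard matrices of maximal rank.

The parameter $\phi$ is symplectic if and only if $b$ is nondegenerate. In that case the orbit is $\{\Pf\ne0\}$, where $\Pf$ is the Pfaffian on $V$. The stabilizer of $b$ in $C$ is then
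\begin{equation}\label{eq:Cb}
C^b=\prod_{\{\rho,\tilde\rho\},\ \rho\not\simeq\tilde\rho}\mathrm{U}(m_\rho)\times\prod_{\rho\text{ symplectic}}\mathrm{O}(m_\rho)\times\prod_{\rho\text{ orthogonal}}\mathrm{USp}(m_\rho),
\end{equation}
and it is Zariski dense in the stabilizer of $b$ in $C_\C$.

\begin{lemma}\label{lem:compact}
Let $\alpha(s,g)$ be a function on $[0,1]\times C$ that is a class function of $g$ and is smooth on $[0,1]\times\bT$. Then
\[
\lim_{k\to\infty}\lim_{s\to0^+}\int_C\frac{\alpha(s,g)\,(\det g)^{-k}}{\det(1-q^{-2s}g\mid E)}\,dg=
\begin{cases}\displaystyle\int_{C^b}\alpha(0,g)\,dg&\text{if $\phi$ is symplectic,}\\[2mm]0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
First let $\alpha$ be the character of an irreducible representation $\tau$ of $C$, which we extend to $C_\C$. We have
\[
\det(1-q^{-2s}g\mid E)^{-1}=\sum_{d\ge0}q^{-2ds}\tr(g\mid\Sym^dE).
\]
So the integral equals $\sum_dq^{-2ds}\dim\mathcal{P}_{k,d}$, where $\mathcal{P}_k=\bigoplus_d\mathcal{P}_{k,d}$ is the graded space of polynomial maps $\Psi:E^*\to\tau$ such that
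\[
\Psi(g\cdot b')=(\det g)^{-k}\tau(g)\Psi(b')\qquad(g\in C_\C,\ b'\in E^*).
\]
The orbit of $b$ is dense, so $\Psi\mapsto\Psi(b)$ is injective on $\mathcal{P}_k$. Hence the integral is at most $\dim\tau$ for all $k$ and $s$, and it tends to $\dim\mathcal{P}_k$ as $s\to0^+$.

Suppose that $b$ is nondegenerate. Then $\det=1$ on $C^b$, so $\Psi(b)\in\tau^{C^b}$. Conversely, a vector $x\in\tau^{C^b}$ defines a regular map $g\cdot b\mapsto\tau(g)x$ on $\{\Pf\ne0\}$. For large $k$, its product with $\Pf^k$ is a polynomial. This product lies in $\mathcal{P}_k$, because $\Pf(g\cdot b')=(\det g)^{-1}\Pf(b')$. Thus, for large $k$,
\[
\dim\mathcal{P}_k=\dim\tau^{C^b}=\int_{C^b}\tr\tau(g)\,dg .
\]

Suppose that $b$ has a radical of dimension $r>0$. For $z\in\mathrm{U}(1)$, let $g_z\in C$ act by $z$ on the radical and by $1$ on its orthogonal complement for the Hermitian structure. Then $g_z$ fixes $b$, so $\tau(g_z)\Psi(b)=z^{kr}\Psi(b)$. This circle has only finitely many weights in $\tau$. Thus $\mathcal{P}_k=0$ for large $k$.

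In general, expand $\alpha(s,g)=\sum_\tau a_\tau(s)\tr\tau(g)$. By Weyl's formulas, the $a_\tau(s)$ are Fourier coefficients of the product of $\alpha(s,\cdot)|_{\bT}$ with the Weyl denominator. They are continuous in $s$ and decrease rapidly, uniformly in $s$. So $\sum_\tau\sup_s|a_\tau(s)|\dim\tau<\infty$. By the bound $\dim\tau$ found above, both limits may be taken term by term.
\end{proof}

\begin{proposition}\label{prop:limit}
There is a positive Radon measure $\nu$ on $\Temp(G)$, equivalent to $T_*d\sigma$, such that for every smooth compactly supported function $\alpha$ on $[0,1]\times\Temp(G)$
\[
\lim_{k\to\infty}\lim_{s\to0^+}\int\alpha(s,\pi)\,\omega_\pi(\varpi)^{-k}L(2s,\pi,\Lambda^2)\,d\mu(\pi)=\int\alpha(0,\pi)\,d\nu(\pi).
\]
\end{proposition}

\begin{proof}
Fix $\pi$. Let $\mathcal V$ be a small conjugation-invariant neighbourhood of $1$ in $C$, and let $\mathcal O$ be the corresponding neighbourhood of $\pi$. Suppose that $\alpha$ is supported in $[0,1]\times\mathcal O$. By \eqref{eq:weyl}, and by \eqref{eq:flat} for $R=\Lambda^2\phi$, the integral on the left is
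\[
\omega_\pi(\varpi)^{-k}\int_{\mathcal V}\frac{\alpha(s,\pi_g)\,j(g)\,L^\flat(2s,g)\,(\det g)^{-k}}{\det(1-q^{-2s}g\mid E)}\,dg .
\]
We apply Lemma \ref{lem:compact}. If $\phi$ is not symplectic, the limit is $0$, and we put $\nu_{\mathcal O}=0$.

If $\phi$ is symplectic, then $\omega_\pi=1$. The limit is $\int\alpha(0,\cdot)\,d\nu_{\mathcal O}$, where $\nu_{\mathcal O}$ is the image of the measure $j(g)L^\flat(0,g)\,dg$ on $C^b\cap\mathcal V$. For $g\in C^b$, both $\Lambda^2\phi[g]$ and the action of $g$ on $E$ are self-dual. Their Euler factors therefore have inverse roots stable under complex conjugation, and are positive for $s>0$. As $L^\flat(0,g)\ne0$, it follows that $L^\flat(0,g)>0$.

An element of $C^b$ outside the identity component has the eigenvalue $-1$, so it is not in $\mathcal V$. By \eqref{eq:Cb}, the restriction of $g\mapsto\phi[g]$ to a maximal torus of $C^b$ is the family \eqref{eq:fam} through $\phi$. Weyl's integration formula now shows that $\nu_{\mathcal O}$ is equivalent to the image of Haar measure on a neighbourhood of $t=1$ in this family.

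The measures $\nu_{\mathcal O}$ agree on overlaps, since they compute the same limit on smooth functions. They glue to a measure $\nu$, and a partition of unity gives the formula for all $\alpha$. Each family is the family through each of its members. So a Borel set is $\nu$-null if and only if its preimage in every family is Haar-null, which means that $\nu$ is equivalent to $T_*d\sigma$.
\end{proof}

\section{A Fourier inversion formula}\label{inversion}

The set $P_rH_r$ is closed in $G_r$, since it is defined by the vanishing of every other entry of the last row. By induction on $r$, the set $N_rH_r$ is closed too. So $N_r/N_r^+\to P_r/P_r^+\to G_r/H_r$ are closed embeddings.

\begin{proposition}\label{prop:inv}
The measures can be normalized so that the following holds. Let $\chi:H_r\to\mathbb{R}_{>0}$ be a continuous character. Let $\varphi$ be a locally constant function on $P_r$, compactly supported modulo $P_r^+$, with $\varphi(gh)=\varphi(g)\chi(h)^{-1}$ for $h\in P_r^+$. Put
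\[
w_\varphi(g)=\int_{N_r/N_r^+}\varphi(g^{-1}u)\psi(u)^{-1}\,du .
\]
Then
\[
\varphi(1)=\int_{N_r^+\bs P_r^+}w_\varphi(p)\chi(p)^{-1}\,dp,
\]
provided that this integral converges absolutely.
\end{proposition}

\begin{proof}
We argue by induction on $r$, the case $r=1$ being trivial. Identify $U_r/U_r^+$ with $F^{\lfloor r/2\rfloor}$. An element $y\in H_{r-1}$ acts on this space by conjugation, with a modulus $\eta(y)$, and $\psi(yuy^{-1})=\psi(ey\cdot u)$.

For $y\in H_{r-1}$, define a function on $P_{r-1}$ by
\[
\varphi_y(g)=\int_{U_r/U_r^+}\varphi(y^{-1}gu)\psi(u)^{-1}\,du .
\]
The group $P_{r-1}^+$ fixes $\psi|_{U_r}$. So $\varphi_y$ satisfies the hypotheses in rank $r-1$, with the character $\chi\eta$. Since $N_r=N_{r-1}U_r$, we have $w_\varphi(py)=w_{\varphi_y}(p)$ for $p\in P_{r-1}^+$. The substitution $u\mapsto yuy^{-1}$ gives
\[
\varphi_y(1)=(\chi\eta)(y)\,\widehat\varphi(ey),\qquad\text{where }\ \widehat\varphi(x)=\int_{U_r/U_r^+}\varphi(u)\psi(-x\cdot u)\,du .
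\]

For each nonzero $x\in F^{\lfloor r/2\rfloor}$, choose $y_x\in H_{r-1}$ with $ey_x=x$. The usual integration formula for the mirabolic subgroup gives
\[
\int_{N_{r-1}^+\bs H_{r-1}}w_\varphi(p)\chi(p)^{-1}\,dp=\int_{F^{\lfloor r/2\rfloor}}\int_{N_{r-1}^+\bs P_{r-1}^+}w_\varphi(py_x)\,(\chi\eta)(py_x)^{-1}\,dp\,dx .
\]
By Fubini's theorem, the inner integral converges absolutely for almost all $x$. By induction it then equals $(\chi\eta)(y_x)^{-1}\varphi_{y_x}(1)=\widehat\varphi(x)$. Fourier inversion gives $\int\widehat\varphi(x)\,dx=\varphi(1)$.
\end{proof}

\begin{corollary}\label{cor:inv}
For $f\in C_c^\infty(G)$,
\[
\int_Hf(h)\,dh=\int_{N^+\bs P^+}\Big(\int_{N^+\bs H}W_f(p,h)\,dh\Big)dp,
\]
provided that the outer integral converges absolutely.
\end{corollary}

\begin{proof}
Take $r=2n$, $\chi=1$ and $\varphi(g)=\int_Hf(gh)\,dh$. Then $w_\varphi(g)=\int_{N^+\bs H}W_f(g,h)\,dh$.
\end{proof}

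\section{Plancherel formulas}\label{plancherel}

We first combine Sections \ref{zeta} and \ref{limit}.

\begin{proposition}\label{prop:inner}
For $f\in C_c^\infty(G)$, $\Phi\in C_c^\infty(F^n)$ and $g\in G$,
\[
\Phi(0)\int_{N^+\bs H}W_f(g,h)\,dh=\int Z^\circ(0,W_{f,\pi}(g,\cdot),\Phi)\,d\nu(\pi).
\]
The integrand on the right is continuous in $\pi$, has support in a compact set independent of $g$, and is bounded by a constant times $\Theta(g)$.
\end{proposition}

\begin{proof}
The assertions about the integrand follow from Lemmas \ref{lem:kernel} and \ref{lem:family}.

Put $\Phi_k(x)=\Phi(\varpi^kx)$. The function $W_f(g,\cdot)$ has compact support in $N^+\bs H$. So the left side is $\lim_{k\to\infty}\lim_{s\to0^+}Z(s,W_f(g,\cdot),\Phi_k)$. For $s>0$, Lemmas \ref{lem:bound} and \ref{lem:kernel} allow us to apply Fubini's theorem. After the substitution $h\mapsto\varpi^{-k}h$ we obtain
\[
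Z(s,W_f(g,\cdot),\Phi_k)=q^{2nks}\int Z^\circ(s,W_{f,\pi}(g,\cdot),\Phi)\,\omega_\pi(\varpi)^{-k}L(2s,\pi,\Lambda^2)\,d\mu(\pi).
\]
By Lemma \ref{lem:family}, Proposition \ref{prop:limit} applies.
\end{proof}

We also need to separate the spectrum. An element $z$ of the Bernstein centre \cite{Ber} acts on $\pi$ by a scalar $z(\pi)$.

\begin{lemma}\label{lem:sep}
Let $\kappa$ be a compactly supported complex measure on $\Temp(G)$. If $\int z\,d\kappa=0$ for all $z$, then $\kappa=0$. If $\int|z|^2\,d\kappa\ge0$ for all $z$, then $\kappa$ is positive.
\end{lemma}

\begin{proof}
The functions $\pi\mapsto z(\pi)$ form a unital algebra of continuous functions that is stable under complex conjugation. They separate cuspidal supports, and an irreducible generic representation of $G$ is determined by its cuspidal support \cite[Theorem 9.7]{Zel}. So they separate the points of $\Temp(G)$, and the Stone--Weierstrass theorem applies.
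\end{proof}

\subsection{The Plancherel formula on $H\bs G$}

For a linear form $\ell$ on $\pi$ and $f\in C_c^\infty(G)$, define $\xi_\ell(f)\in\pi$ by
\[
\langle v,\xi_\ell(f)\rangle=\ell(\pi(\bar f)v)\qquad(v\in\pi).
\]
Explicitly, $\xi_\ell(f)=\sum_v\overline{\ell(v)}\,\pi(f^\vee)v$, where $v$ runs over an orthonormal basis of $\pi^{K_0}$. The map $\xi_\ell$ intertwines right translation with $\pi$, so it is surjective if $\ell\ne0$. For $z$ in the Bernstein centre, the function $f_z=(zf^\vee)^\vee\in C_c^\infty(G)$ satisfies $\xi_\ell(f_z)=z(\pi)\xi_\ell(f)$.

The form $\beta$ is defined by a convergent integral, by Lemma \ref{lem:bound}. It is nonzero on every $\pi$. Indeed, the restrictions of the $W_v$ to $P$ include all of $C_c^\infty(N\bs P,\psi)$ \cite{BZ}, and $N^+\bs P^+$ is closed in $N\bs P$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $f_1,f_2\in C_c^\infty(G)$ and $f=f_1*f_2^*$. Then $\langle\varphi_{f_1},\varphi_{f_2}\rangle=\int_Hf(h)\,dh$ and $\pi(f^\vee)=\pi(\bar f_2)\pi(f_1^\vee)$. View a linear form $\ell$ on $\pi$ as a form on the Whittaker model. Then
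\[
\int_{N^+\bs P^+}\ell\big(W_{f,\pi}(p,\cdot)\big)\,dp=\sum_v\overline{\beta(v)}\,\ell(\pi(f^\vee)v)=\langle\xi_\beta(f_1),\xi_\ell(f_2)\rangle .
\]
For $\ell=\beta$ and for $\ell=\lambda_\pi^\Phi$, this is a continuous compactly supported function of $\pi$, by dominated convergence.

Integrate Proposition \ref{prop:inner} over $g\in N^+\bs P^+$. The double integral on the right converges absolutely, because $\Theta$ is integrable. Taking $\Phi(0)=1$, we see that the proviso of Corollary \ref{cor:inv} holds. Therefore, for every $\Phi$,
\begin{equation}\label{eq:main}
\Phi(0)\,\langle\varphi_{f_1},\varphi_{f_2}\rangle=\int\langle\xi_\beta(f_1),\xi_{\lambda^\Phi_\pi}(f_2)\rangle\,d\nu(\pi).
\end{equation}

Suppose that $\Phi(0)=0$. Replace $f_1$ by $(f_1)_z$ and apply Lemma \ref{lem:sep}. By continuity, the integrand of \eqref{eq:main} vanishes at every $\pi\in\supp\nu$. As $\xi_\beta$ is surjective, $\lambda_\pi^\Phi=0$ for such $\pi$. Hence, on $\supp\nu$, we have $\lambda^\Phi_\pi=\Phi(0)\lambda_\pi$ for all $\Phi$, with $\lambda_\pi$ independent of $\Phi$. By \eqref{eq:nonzero}, $\lambda_\pi\ne0$.

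Now take $\Phi(0)=1$, and replace both $f_1$ and $f_2$ by $(f_1)_z$. The left side of \eqref{eq:main} is then nonnegative. By Lemma \ref{lem:sep} and continuity, the form
\[
(f_1,f_2)\longmapsto\langle\xi_\beta(f_1),\xi_{\lambda_\pi}(f_2)\rangle
\]
is positive semidefinite for every $\pi\in\supp\nu$. In particular it is Hermitian, so its left and right kernels coincide. These kernels are $\ker\xi_\beta$ and $\ker\xi_{\lambda_\pi}$, since both maps are surjective. By Schur's lemma $\xi_{\lambda_\pi}=c(\pi)\xi_\beta$, and positivity gives $c(\pi)>0$.

The function $c$ is continuous on $\supp\nu$, since locally it is the quotient of $\langle\xi_\beta(f_1),\xi_{\lambda_\pi}(f_1)\rangle$ by $\|\xi_\beta(f_1)\|^2$ for a suitable $f_1$. Put $\mu_X=c\,\nu$. This measure is equivalent to $T_*d\sigma$ by Proposition \ref{prop:limit}, and \eqref{eq:main} becomes
\begin{equation}\label{eq:isom}
\|\varphi_f\|^2=\int\|\xi_\beta(f)\|^2\,d\mu_X(\pi)\qquad(f\in C_c^\infty(G)).
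\end{equation}
Finally $\|\xi_\beta(f)\|^2=\sum_v|\beta(\pi(\bar f)v)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The sections $\pi\mapsto\xi_\beta(f)$ have continuous scalar products and fill every fibre. So they define the measurable structure of $\int^\oplus\pi\,d\mu_X(\pi)$. The functions $\varphi_f$ are dense in $L^2(H\bs G)$. By \eqref{eq:isom}, the map $\varphi_f\mapsto(\xi_\beta(f))_\pi$ extends to a $G$-equivariant isometry
\[
L^2(H\bs G)\longrightarrow\int^\oplus\pi\,d\mu_X(\pi).
\]

Let $(x_\pi)$ be orthogonal to its image. Then $\int z(\pi)\langle\xi_\beta(f),x_\pi\rangle\,d\mu_X(\pi)=0$ for all $z$ and $f$. By Lemma \ref{lem:sep}, $\langle\xi_\beta(f),x_\pi\rangle=0$ almost everywhere. The space $C_c^\infty(G)$ has countable dimension and each $\xi_\beta$ is surjective, so $x_\pi=0$ almost everywhere. The isometry is therefore onto.

Since $T$ is injective and $\mu_X$ is equivalent to $T_*d\sigma$, the target is isomorphic to $\int^\oplus T(\sigma)\,d\sigma$.
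\end{proof}

\subsection{The Plancherel formula for the Shalika model}

\begin{proof}[Proof of Theorem \ref{thm:shalika}]
Let $M=G_n\times G_n$ be the block diagonal subgroup of $G$, which is conjugate to $H$. Put $u(Y)=\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ and $Q=M\,u(M_n(F))$. Then $S\subset Q$. By Theorem \ref{thm:linear} and induction in stages, it suffices to show that the unitary inductions $\operatorname{Ind}_M^Q1$ and $\operatorname{Ind}_S^Q\theta$ are isomorphic.

Parametrize $M\bs Q$ by the elements $u(Y)$, with the self-dual measure $dY$. Parametrize $S\bs Q$ by the elements $\diag(y,1)$, $y\in G_n$, with the measure $|\det y|^{-2n}dy$, where $dy$ is the same additive measure. Right translation by $Q$ multiplies these two measures by the same character. So both representations are given by right translation with the same normalizing factor.

For $\varphi\in C_c^\infty(M\bs Q)$, put
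\[
\varphi^\sharp(g)=\int_{M_n(F)}\varphi(u(Y)g)\,\psi(-\tr Y)\,dY .
\]
This function is left $(S,\theta)$-equivariant, and $\varphi\mapsto\varphi^\sharp$ commutes with right translations. Moreover
\[
\varphi^\sharp(\diag(y,1))=|\det y|^n\int_{M_n(F)}\varphi(u(Y))\,\psi(-\tr(yY))\,dY .
\]
The Fourier transform is a unitary operator on $L^2(M_n(F))$, and $G_n$ has full measure in $M_n(F)$. Hence $\varphi\mapsto\varphi^\sharp$ extends to a unitary isomorphism.
\end{proof}

\end{document}
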